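\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newcommand{\Z}{\mathbf Z}
\newcommand{\F}{\mathbf F}
\newcommand{\C}{\mathbf C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\Nm}{\operatorname{N}}
\newcommand{\Av}{\operatorname{Av}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{\bfseries Level-one eigenforms modulo prime powers\\ and the supersingular disc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Rustom's classification of the prime-to-$p$ Hecke eigensystems of level one modulo $2^8$, $3^4$, $5^3$ and $7^2$, including the realization of every system within his weight bounds. We restrict modular forms to a disc around the supersingular point. There the Hecke operators are sums of quaternions acting by linear substitutions, and their matrices are so close to diagonal that the eigenvalues can be read off. No computer is needed. The tables of the classification become closed formulas, and the congruences hold literally rather than only valuatively.
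\end{abstract}

\tableofcontents

\part{General theory}

\section{Introduction and main results}

\subsection{The problem}

Let $f$ range over the normalized cuspidal eigenforms of level one and all weights. Which systems $(a_n(f)\bmod p^m)_{p\nmid n}$ occur? A conjecture of Kiming, Rustom and Wiese \cite{KRW} predicts that there are finitely many.

Congruences valid in every weight were found by Hatada \cite{Hatada}, and were explained and extended cohomologically by Calegari and Emerton \cite{CE}. Rustom answered the question modulo $128$ in \cite{R19}, and recently modulo $256$, $81$, $125$ and $49$ in \cite{R26}.

The proof in \cite{R26}, the only one we know of, has three parts. Identities between divided Hecke operators are verified by machine on modular symbols, in degrees up to about $7000$, and carried to all weights by Dickson invariants. Generators of the completed Hecke algebra are then used to pass from two eigenvalues to all of them. Finally, a second machine computation finds an eigenform for each of the $1622$ systems.

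We replace all three parts by one observation. For $p\le7$ there is a single supersingular elliptic curve, and on a disc in its deformation space $T_n$ is the sum of the substitutions given by the quaternions of norm $n$. In a monomial basis the entries of this operator decay quickly away from the diagonal. To the required precision, the eigenvalues on $S_k$ are the first $\dim S_k$ diagonal entries, apart from some $2\times2$ blocks when $p=3$. This treats all $n$ together and lists the eigenforms of each weight, so existence and the weight bounds need no separate computation. The longest calculation left is a sum over thirty quaternions of norm $29$.

\paragraph{Earlier work used here.} Serre \cite{Serre96} related eigensystems modulo $p$ to quaternions by evaluating forms at supersingular points, and Howe \cite{Howe} lifted that construction to characteristic zero. The linearizing coordinate is the period map of Gross and Hopkins \cite{GH}. The resulting description of Hecke correspondences on supersingular discs has been used to study their dynamics by Goren and Kassaei \cite{GK}; see also \cite{HMR}. Lemmas~\ref{lem:decouple} and~\ref{lem:match} are ultrametric forms of first-order perturbation theory and of Gershgorin's theorem. The classifications themselves, and the modularity argument in Section~\ref{sec:correction}, are due to Rustom. We assume no result of \cite{R19} or \cite{R26}.

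\subsection{Congruence conventions}

Throughout, $p^m$ is one of $2^8,3^4,5^3,7^2$. Fix an embedding of $\overline{\mathbf Q}$ in $\C_p$, and let $\cO$ be the ring of integers of $\C_p$. Our congruences are \emph{literal}: $x\equiv y\pmod{p^m}$ means $x-y\in p^m\cO$. The classifications in \cite{R26} use the weaker \emph{valuative} relation $v_p(x-y)>m-1$. We shall see that each $a_n(f)$ with $p\nmid n$ is literally congruent to an element of an unramified ring, where the two relations coincide. All statements below therefore hold in both senses. \emph{Eigenform} means normalized cuspidal eigenform of level one, and its \emph{system} is the family $(a_n(f))_{p\nmid n}$.

\subsection{Cyclotomic Hecke eigensystems}

Write $\theta=q\,d/dq$. Let $G_k$ be the Eisenstein series with coefficients $\sigma_{k-1}(n)$, and $E_k$ its multiple with constant term $1$. For odd $p$, an eigenform of weight $k$ has \emph{type} $\{A,B\}\subset\Z/\varphi(p^{m-1})\Z$ if $A+B\equiv k-1$ and
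\[
a_\ell(f)\equiv\ell^A+\ell^B\pmod{p^{m-1}}\qquad\text{for all primes }\ell\ne p.
\]

\subsection{Main results}

Let $f$ be an eigenform of weight $k$, and put
\[
h=k/2-1,\qquad \Omega=h(h+1).
\]

\begin{theorem}[Classification modulo $256$]\label{thm:2}
If $k\equiv4,6\pmod8$, then $\theta^{64}f\equiv\theta^{64}G_k\pmod{256}$. If $k\equiv0,2\pmod 8$, then $\theta^{64}f$ is congruent modulo $256$ to exactly one of $\theta^{64}G_k$ and $\theta^{16}G_{k+32}$, whose exponent pairs modulo $64$ are $\{0,k-1\}$ and $\{16,k-17\}$. In each class of weights modulo $64$ every permitted possibility occurs, and there are exactly $48$ systems modulo $256$.
\end{theorem}

For $p=3,5,7$, the \emph{signature} of $f$ consists of $k\bmod\varphi(p^m)$ and the residues modulo $p^m$ of $(a_2,a_7)$, $(a_2,a_{19})$, $(a_3,a_{29})$ respectively.

\begin{theorem}[Classification modulo $81$]\label{thm:3}
The system of $f$ modulo $81$ and its signature determine each other. The signatures that occur are those with $a_7=1+7^{k-1}$ and $a_2$ in the following list, the signs being independent:
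\[
\begin{array}{l|l}
k\equiv0,2\pmod6&\pm(1+2^{k-1})\bigl(1+9(\lfloor k/3\rfloor^2-x)\bigr),\quad x=0,1\\
k\equiv4,16\pmod{18}&9x,\quad0\le x\le8\\
k\equiv10\pmod{18}&0,\ \pm27,\ \pm9\pm27,\ \pm9\pm27\sqrt2.
\end{array}
\]
There are $159$ of them, and each occurs in weight at most $214$. Every $f$ has a type. The types that occur are $\{A,k-1-A\}$, with $A=0,9$ if $k\equiv0,2\pmod 6$ and $A=0,6,12$ if $k\equiv4\pmod6$. They give exactly $21$ systems modulo $27$.
\end{theorem}

\begin{theorem}[Classification modulo $125$]\label{thm:5}
The system of $f$ modulo $125$ and its signature determine each other. Put $v=19^h(4+8\Omega+15\Omega^2)\in\Z/25\Z$. The signatures that occur are given by $(a_2,a_{19})=(a,5t)$, where $t\in\Z/25\Z$ satisfies $t=v$ or $t\equiv v\pm2\pmod5$, and $a\in\Z/125\Z$ satisfies
\begin{equation}\label{eq:conic}
a^2\equiv4^h(104+25\Omega)+5(19+10h)t+25(-1)^ht^2\pmod{125}.
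\end{equation}
There are $1100$ of them, and each occurs in weight at most $598$. Every $f$ has a type. The types that occur are $\{h+e,h+1-e\}$, with $e$ even and $e+\Omega\equiv0,\pm1\pmod5$. They give exactly $60$ systems modulo $25$.
\end{theorem}

\begin{theorem}[Classification modulo $49$]\label{thm:7}
The system of $f$ modulo $49$ and its signature determine each other. The signatures that occur are those for which $(a_3,a_{29})$ is
\[
\bigl(7\cdot3^hx,\ 2+7(x^2-2h^2-h)\bigr)\quad\text{or}\quad
\bigl(\pm4\cdot3^h(1+21(x^2-\Omega)),\ 2+7(h+4)\bigr)
\]
for some $x\in\F_7$. There are $315$ of them, and each occurs in weight at most $380$. Every $f$ has a type, and all three pairs with sum $k-1$ modulo $6$ occur. They give exactly $9$ systems modulo $7$.
\end{theorem}

\begin{theorem}[The correction term]\label{thm:delta}
Let $p$ be odd. The type of $f$ is unique. It can be written $\{e,e+\kappa-1\}$ with $e\ge m$, $\kappa\ge4$ even and $\kappa+2e\equiv k\pmod{\varphi(p^m)}$. For any such choice,
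\[
\theta^{\varphi(p^m)}f\equiv\theta^eG_\kappa+p^{m-1}\delta_f\pmod{p^m},
\]
where $\delta_f$ is a modular form in characteristic $p$ whose $q$-expansion depends only on $e$, $\kappa$ and the signature. Its field of definition is $\F_9$ for the signatures involving $\sqrt2$, and $\F_p$ otherwise.
\end{theorem}

Together these are the four main theorems of \cite{R26}. Evaluating the formulas gives the tables printed there; for $p=5$ the index $r$ of that paper is $2h\bmod100$.

Note at once that the system determines $k$ modulo $64,54,100,42$ respectively. Indeed $a_\ell^2-a_{\ell^2}=\ell^{k-1}$, and these numbers are the orders of $\ell=3,2,2,3$ modulo $p^m$. In particular the system determines the signature.

\section{Modular forms on the supersingular disc}

\subsection{Quaternion orders}

Let $\omega$ be a primitive cube root of unity. Put $(\zeta,\varrho)=(\omega,\sqrt{-3})$ for $p=2,5$, and $(\zeta,\varrho)=(i,2)$ for $p=3,7$. Adjoin to $\mathbf Q(\zeta)$ an element $j$ with $j^2=-p$ and $ja=\bar aj$, and set
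\[
\Lambda=\{\varrho^{-1}(\alpha+\beta j):\ \alpha,\beta\in\Z[\zeta],\ \alpha\equiv\beta\bmod\varrho\}.
\]
This is an order of reduced discriminant $p$, hence a maximal order in the quaternion algebra ramified at $p$ and $\infty$. The norm is $\Nm(a+bj)=a\bar a+pb\bar b$. We have $\Lambda\otimes\Z_p=W+Wj$, where $W=\Z_p[\zeta]$ is unramified of degree two. For $p\le7$ there is only one supersingular curve $E_0$ over $\overline\F_p$, and $\operatorname{End}(E_0)\simeq\Lambda$ by Deuring's correspondence.

Let $\Lambda_n$ be the set of elements of norm $n$, always with $p\nmid n$. The unit group $U=\Lambda_1$ has order $24,12,6,4$ for $p=2,3,5,7$. It is generated by $\pm\zeta$ and its normal Sylow $p$-subgroup $C$. For $p=2$ the group $C$ is the quaternion group, generated by $\varrho^{-1}(1+j)$ and its conjugates under $\omega$. For $p=3$ it is generated by $(-1+j)/2$, and for $p=5,7$ it is trivial. Taking kernels identifies $U\backslash\Lambda_n$ with the set of the $\sigma_1(n)$ subgroups of order $n$ in $E_0$.

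\subsection{Hecke operators}

Put $\pi=\sqrt p$, and let $V_k$ be the space of series
\[
F=\sum_{r\ge0}c_rX^rY^{-k-r},\qquad c_r\in\C_p,\quad c_r\to0,
\]
with norm $\max|c_r|$. A unit $\gamma=a+bj$ of $\Lambda\otimes\Z_p$ acts isometrically on the right by
\[
(F|\gamma)(X,Y)=F(aX+\pi bY,\ -\pi\bar bX+\bar aY).
\]

By the Serre--Tate theorem, the universal deformation of $E_0$ lives over the Lubin--Tate ring of its formal group, a power series ring in one variable $u$ over the Witt vectors of $\overline\F_p$. We use the following case of \cite[\S23, especially 23.5, 23.14 and 23.15]{GH}; see \cite[\S3.1]{Sheth} for a summary.

\begin{theorem}[Gross--Hopkins]\label{thm:GH}
The disc $\cD=\{v_p(u)\ge\frac12\}$ is stable under $(\Lambda\otimes\Z_p)^\times$. The Lie algebra of the universal deformation has sections $X,Y$ over $\cD$ such that $Y$ has no zero, $X/Y$ maps $\cD$ isomorphically onto the closed unit disc, and pull-back by $\gamma$ sends $X$ and $Y$ to $\Nm(\gamma)^{-1}X|\gamma$ and $\Nm(\gamma)^{-1}Y|\gamma$.
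\end{theorem}

Here $X,Y$ are the two period sections, with $X$ rescaled to make the radius $1$. They span the standard representation of the quaternion algebra, on which pull-back acts through $\gamma^{-1}=\bar\gamma/\Nm(\gamma)$. By the Skolem--Noether theorem, the choice of the presentation $W+Wj$ affects only the choice of $X,Y$.

Thus $V_k$ is the space of sections over $\cD$ of the $k$th power of the Hodge bundle. Write $S_k\subset M_k$ for the spaces of level-one forms over $\C_p$, with $k\ge4$ even.

\begin{proposition}\label{prop:hecke}
Restriction to $\cD$ embeds $M_k$ in $V_k^U$. The $T_n$ extend to commuting operators on $V_k^U$, given by
\begin{equation}\label{eq:hecke}
T_nF=n^{k-1}\sum_{\gamma\in U\backslash\Lambda_n}F|\gamma .
\end{equation}
\end{proposition}

\begin{proof}
A point of $\cD$ is an elliptic curve $E$ with an identification of its reduction with $E_0$. A section is $U$-invariant when it does not depend on that identification, as is the case for a modular form. A nonzero modular form cannot vanish on a disc.

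The operator $nT_n$ is the sum of the pull-backs along the isogenies $E\to E/H$ of degree $n$ \cite[\S1.11]{Katz}. Each $H$ is the unique lift of $\ker\gamma$ for one coset $U\gamma$. Then $E/H$ is the translate of the point $E$ by $\gamma$, and the isogeny induces the corresponding isomorphism of formal groups. So the Hecke correspondences, which commute, act on $V_k^U$. Since $F$ has degree $-k$ in $X,Y$, its pull-back is $n^kF|\gamma$.
\end{proof}

\subsection{A monomial basis}\label{sec:basis}

Define forms $P,R,Q$ and a range for $\varepsilon$ as follows.
\[
\begin{array}{c|cccc}
p&P&R&Q&\varepsilon\\\hline
2&X^4+\pi^3XY^3&Y^4-\pi^3X^3Y&X^6-5\pi X^3Y^3-Y^6&0,1\\
3&X^3-3XY^2&Y^3-3X^2Y&X^2+Y^2&0,1,2\\
5,7&X&Y&1&0
\end{array}
\]
These are the classical invariants of $C$: the two tetrahedral quartics and their Jacobian for $p=2$, with $Q^2=P^3+R^3$, and the invariants of a rotation of order three for $p=3$, with $Q^3=P^2+R^2$. In each case
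\begin{equation}\label{eq:klein}
\C_p[X,Y]^C=\bigoplus_\varepsilon Q^\varepsilon\,\C_p[P,R].
\end{equation}
All three forms are eigenvectors of $\zeta$. Consider the monomials
\[
F_\nu=Q^\varepsilon P^rR^s,\qquad r\ge0,\quad s\in\Z,\quad \nu=(r-s)/2,
\]
which have degree $-k$ and are fixed by $\zeta$. The degree determines $\varepsilon$ and $N=r+s$. Invariance under $\zeta$ means $r\equiv s\pmod3$ for $p=2,5$, and $\nu\equiv\varepsilon\pmod2$ for $p=3,7$. So $r$ runs through a residue class modulo $3$ or $2$ respectively. We order the $F_\nu$ by increasing $\nu$.

\begin{lemma}\label{lem:basis}
The $F_\nu$ form an orthonormal basis of $V_k^U$. If $d=\dim S_k$, the reductions of the unit balls of $S_k$ and $M_k$ modulo the maximal ideal are spanned by the first $d$ and the first $d+1$ of them.
\end{lemma}

\begin{proof}
For $Y=1$ the $F_\nu$ reduce to monic polynomials of distinct degrees, so they are orthonormal. Since $(Y^{\deg R}/R)^{12p^t}\to1$, the quotients of polynomials by powers of the $U$-invariant form $R^{12}$ are dense in $V_k$. Averaging over $U$ and using \eqref{eq:klein} shows that the $F_\nu$ span a dense subspace of $V_k^U$.

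Put $(H,H')=(E_4,E_6)$ for $p=2,5$ and $(H,H')=(E_6,E_4)$ for $p=3,7$. The bases in weights $4$ and $6$ show that $P$ divides $H$ and $Q$ divides $H'$. The forms $H,H'$ have no further zeros. Indeed, let $l\in\{4,6\}$. If $p-1$ divides $l$, then $E_l$ reduces to the power $l/(p-1)$ of the Hasse invariant, which has a simple zero at $u=0$. So $E_l$ has just $l/(p-1)$ zeros with $|u|<1$. In the other two cases $E_l$ has none, because $E_4^3-E_6^2=1728\Delta$ is a unit.

The space $M_k$ has the basis $H'^{\,\varepsilon'}H^r\Delta^c$, $0\le c\le d$, and $c\geq1$ gives a basis of $S_k$. Here $\varepsilon'$ is fixed and minimal, and as $c$ decreases from $d$, the exponent $r$ runs through the first $d+1$ nonnegative members of a class modulo $3$ or $2$. As $\Delta$ has no zero, these forms have as many zeros on $\cD$ as the first $d+1$ monomials $F_\nu$. The number of zeros of a series of norm one is the degree of its reduction, and the lemma follows.
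\end{proof}

Call the first $d$ indices $\nu$ \emph{cuspidal} and the next one, $\nu_E$, \emph{Eisenstein}. For odd $p$ the proof gives:
\begin{equation}\label{eq:range}
\begin{array}{c|l|l|l}
p&\text{indices}&\text{cuspidal}&\text{Eisenstein}\\\hline
3&\nu\equiv\varepsilon\bmod2&k/6\le\nu<\lfloor k/3\rfloor&\nu=\lfloor k/3\rfloor\\
5&\nu=3\mu&k/6\le\mu<\lfloor k/4\rfloor&\mu=\lfloor k/4\rfloor\\
7&\nu=2\mu&k/4\le\mu<\lfloor k/3\rfloor&\mu=\lfloor k/3\rfloor.
\end{array}
\end{equation}

We record an expansion and two symmetries. If $P|\gamma=c(P+\delta P)$ and $R|\gamma=\bar c(R+\delta R)$, with $\delta P,\delta R$ of norm less than $1$, then
\begin{equation}\label{eq:binomial}
F_\nu|\gamma=c^r\bar c^{\,s}\sum_{t,t'\ge0}\binom rt\binom s{t'}P^{r-t}R^{s-t'}\,(Q|\gamma)^\varepsilon(\delta P)^t(\delta R)^{t'}.
\end{equation}
We call $t+t'$ the \emph{order} of a term.

\emph{Reflection.} The substitution $(X,Y)\mapsto(Y,-X)$ induces the automorphism $\gamma\mapsto\gamma'=j\gamma j^{-1}=\bar a+\bar bj$ of $\Lambda$. It sends $(P,R,Q)$ to $(R,P,-Q)$ for $p=2$, and to $(R,-P,Q)$ otherwise.

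\emph{Rationality.} Let $p=2$ or $3$. Changing the signs of both $\pi$ and $X$ commutes with every $\gamma$, fixes $Q$ and $R$, and sends $P$ to $\pm P$. It multiplies all $F_\nu$ of a given weight by the same sign. Hence the matrix entries of $T_n$, which lie in $W[\pi]$, lie in $W$. The same holds for the coefficients extracted from \eqref{eq:binomial} below. For such quantities a congruence modulo $p^{m-1}\pi$ is a congruence modulo $p^m$.

\section{Eigenvalues of nearly diagonal operators}

\subsection{Two lemmas of linear algebra}

\begin{lemma}[Decoupling]\label{lem:decouple}
Let $Z=D+\varpi B$ be an operator on a space with an orthonormal basis. Suppose that $D$ and $B$ are integral, $D$ is diagonal, and $|\varpi|<1$. There is a change of basis congruent to $1$ modulo $\varpi$ whose effect on $Z$ modulo $\varpi^2$ is to delete the entries $(x,y)$ for which $D_x-D_y$ is a unit.
\end{lemma}

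\begin{proof}
Put $A_{xy}=B_{xy}/(D_y-D_x)$ for these pairs and $A_{xy}=0$ for the others. Then $(1+\varpi A)^{-1}Z(1+\varpi A)\equiv D+\varpi(B+DA-AD)\pmod{\varpi^2}$.
\end{proof}

\begin{lemma}[Matching]\label{lem:match}
Take any orthonormal basis of $V_k^U$ for which the second assertion of Lemma~\ref{lem:basis} holds. Suppose that certain $T_n$ are diagonal modulo $p^m$ in this basis, with entries $\lambda_n(\nu)$. Then the eigenforms of weight $k$ can be labelled $f_\nu$, bijectively by the cuspidal indices, so that for all those $n$
\[
a_n(f_\nu)\equiv\lambda_n(\nu),\qquad\sigma_{k-1}(n)\equiv\lambda_n(\nu_E)\pmod{p^m}.
\]
\end{lemma}

\begin{proof}
The first $d$ coordinates identify the unit ball of $S_k$ with $\cO^d$, and there the $T_n$ are diagonal modulo $p^m$ with the same entries. Scale a common eigenvector so that it is integral and some coordinate $\nu$ equals $1$. That coordinate shows that its eigenvalues are congruent to the $\lambda_n(\nu)$. The quotient by this vector is free on the other basis vectors, and the $T_n$ remain diagonal modulo $p^m$. Induction gives the labelling. The same argument applies to $M_k$, which has one more index, $\nu_E$, and one more system, that of $G_k$.
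\end{proof}

\subsection{A formula for $p=5$ and $p=7$}

For $\gamma=a+bj\in\Lambda_n$ put $y_\gamma=pb\bar b/n$, and put $\eta_\gamma=(a/\bar a)^3$ if $p=5$ and $\eta_\gamma=(a/\bar a)^2$ if $p=7$. These depend only on $U\gamma$. For integers $h,\mu$, with $\nu=3\mu$ or $2\mu$ as in \eqref{eq:range}, define
\begin{gather}
w=\nu^2-\Omega,\qquad\Phi(y)=1+wy+\tfrac14(w^2+2w+\nu^2)y^2,\notag\\
\lambda_n(h,\mu)=n^h\sum_{\gamma\in U\backslash\Lambda_n}\frac{\eta_\gamma^\mu+\eta_\gamma^{-\mu}}2\,\Phi(y_\gamma)\ \in\Z_p.\label{eq:lambda}
\end{gather}

\begin{theorem}\label{thm:formula}
Let $p=5$ or $7$. Modulo $p^m$, the systems of the eigenforms of weight $k$ are the $\lambda_n(h,\mu)$ with $\mu$ cuspidal. The Eisenstein value of $\mu$ gives $\sigma_{k-1}(n)$.
\end{theorem}

\begin{proof}
Here $F_\nu=X^rY^s$ with $r=\nu-h-1$ and $s=-\nu-h-1$. Write $y=y_\gamma$, so that $a\bar a=n(1-y)$. The coefficient of $F_\nu$ in $n^{k-1}F_\nu|\gamma$ is
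\[
n^h(a/\bar a)^\nu(1-y)^{-h-1}\sum_{t\ge0}\binom rt\binom st\Bigl(\frac{-y}{1-y}\Bigr)^t\equiv n^h\eta_\gamma^\mu\,\Phi(y)\pmod{p^3}.
\]
Reflection inverts $\eta_\gamma$ and fixes $y_\gamma$. So the diagonal entries of $T_n$ are congruent to \eqref{eq:lambda}.

Changing the exponent of $X$ by $t$ costs a factor $\pi^{|t|}$, and consecutive values of $r$ differ by $m$. Thus the entries next to the diagonal are divisible by $\varpi=\pi^m$, and all other off-diagonal entries by $\varpi^2=p^m$.

Let $Z=T_2$ if $p=5$ and $Z=T_3$ if $p=7$. Consecutive diagonal entries of $Z$ differ by a unit, by the evaluations \eqref{eq:5T2} and \eqref{eq:7T3} of the sum \eqref{eq:lambda}. Lemma~\ref{lem:decouple} makes $Z$ diagonal modulo $p^m$. Modulo $\varpi$, the matrix $A$ in its proof is supported next to the diagonal. So for every $n$ the change of basis affects $T_n$ modulo $p^m$ only next to the diagonal. Those entries now vanish modulo $p^m$, because $T_n$ commutes with $Z$. Apply Lemma~\ref{lem:match}.
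\end{proof}

Since $\bar a\equiv a^p$ and $a\bar a\equiv n$ modulo $p$, we have
\begin{equation}\label{eq:legendre}
(a/\bar a)^{(p+1)/2}\equiv\Bigl(\frac np\Bigr)\pmod p.
\end{equation}

\part{Computations and classifications}

\section{The prime $2$: classification modulo $256$}

\subsection{The Hecke matrices}

The group $U/\{\pm1\}$ maps isomorphically onto $(\Lambda/2\Lambda)^\times$, which has order $12$. So in \eqref{eq:hecke} we may sum over the $\gamma\equiv1\pmod2$, taken up to sign. This set is stable under reflection and under conjugation by $U$. Use \eqref{eq:binomial} with $c=1$. From the shape of $P$ and $R$ we get $\delta P\equiv\delta R\equiv0\pmod{\pi^5}$. Terms of order at least three therefore vanish modulo $\pi^{15}=128\pi$.

For $t+t'\le2$ the polynomial $\sum_\gamma(Q|\gamma)^\varepsilon(\delta P)^t(\delta R)^{t'}$ is $C$-invariant. By \eqref{eq:klein} it is $Q^\varepsilon$ times a form of degree $t+t'$ in $P,R$. Let $c_{tt'}$ be its coefficient at $Q^\varepsilon P^tR^{t'}$. Its other monomials shift $r$ by $\pm1$ or $\pm2$, and so disappear on averaging over $\langle\omega\rangle$. Hence $T_n$ is diagonal modulo $256$, with entries
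\[
n^{k-1}\sum_{t+t'\le2}c_{tt'}\binom rt\binom s{t'}.
\]
Reflection gives $c_{tt'}=c_{t't}$. Also $r+s=N$ is fixed, and $\binom r2+\binom s2=\binom N2-rs$. By Lemma~\ref{lem:match},
\begin{equation}\label{eq:2diff}
a_n(f_\nu)-\sigma_{k-1}(n)\equiv n^{k-1}c(n,\varepsilon)\,(rs-r_Es_E)\pmod{256},
\end{equation}
where $c(n,\varepsilon)=c_{11}-c_{20}$ depends only on $n$ and $\varepsilon$, and $r_E,s_E$ belong to $\nu_E$. The cuspidal exponents are $(r,s)=(r_E-3l,s_E+3l)$ for $1\le l\le d$, and
\begin{equation}\label{eq:2parity}
rs-r_Es_E\equiv l(N+1)\pmod2,\qquad N=-(k+6\varepsilon)/4.
\end{equation}
The integer $N$ is even exactly when $k\equiv0,2\pmod8$.

\subsection{The weights $16$ and $18$}

These weights have $\varepsilon=0,1$ and $N$ even, so their eigenforms $f=\Delta E_4,\ \Delta E_6$ determine $c(n,\varepsilon)$. We have
\[
\begin{array}{c|c|c|c}
k&a_3,a_5,a_7&\text{modulo }256&\sigma_{k-1}(3),\sigma_{k-1}(5),\sigma_{k-1}(7)\bmod 256\\\hline
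16&-3348,\ 52110,\ 2822456&236,142,56&108,142,56\\
18&-4284,\ -1025850,\ 3225992&68,198,136&196,198,136,
\end{array}
\]
and $a_9\equiv\sigma_{k-1}(9)$ by the Hecke recursion.

Put $\vartheta=\sum_{x\in\Z}q^{x^2}$ and $\xi=\sum_{n\text{ odd}}\sigma_1(n)q^n$. The space $M_k(\Gamma_0(4))$ has the integral basis $\xi^t\vartheta^{2k-4t}=q^t+\cdots$, $0\le t\le k/2$. So congruences in it can be checked up to $q^{k/2}$. Modulo $2$ we have $\vartheta\equiv1$ and $\xi^3\equiv\sum q^{x^2+2y^2}=q^3+q^{11}+\cdots$, summed over odd $x,y>0$. The odd part of a level-one form has level $4$, so the table proves
\[
\sum_{n\text{ odd}}\bigl(a_n(f)-\sigma_{k-1}(n)\bigr)q^n\equiv128\,\xi^3\vartheta^{2k-12}\pmod{256}\qquad(k=16,18).
\]
A prime $\ell$ has one representation $x^2+2y^2$ with $x,y$ odd and positive if $\ell\equiv3\pmod8$, and none otherwise. Hence, modulo $256$, $c(\ell,\varepsilon)$ is $128$ for $\ell\equiv3\pmod8$ and $0$ for the other odd primes.

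\subsection{Final classification}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
Modulo $256$, the coefficients of $\theta^{16}G_{k+32}$ and $\theta^{64}G_k$ at an odd prime $\ell$ differ by $(\ell^{16}-1)(1-\ell^{k-17})$. This too is $128$ for $\ell\equiv3\pmod8$ and $0$ otherwise. By \eqref{eq:2diff} and \eqref{eq:2parity}, the $l$th eigenform agrees at all odd primes with $\theta^{16}G_{k+32}$ if $l(N+1)$ is odd, and with $\theta^{64}G_k$ if it is even. All these systems satisfy the same Hecke recursion modulo $256$, so the agreement extends to odd $n$. The even coefficients of the twisted series vanish modulo $256$.

Every permitted possibility occurs as soon as $d\ge2$. Sixteen classes of weights modulo $64$ carry one system and sixteen carry two, making $48$.
\end{proof}

\section{The prime $3$: classification modulo $81$}

Write $k=6L-2\varepsilon$, so that $r=\nu-L$ and $s=-\nu-L$. Let $\Av$ denote the average over $C$. It preserves integral polynomials, because $X\pm iY$ is an integral eigenbasis for $C$. Since $T_nF$ is $U$-invariant, each term of \eqref{eq:hecke} may be averaged over $C$ and then over $\langle i\rangle$.

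\subsection{The matrix of $T_2$}

The three cosets of norm $2$ are the right $C$-translates of $U(1+i)$, so $T_2F=3\cdot2^{k-1}\Av(F|(1+i))$. The element $1+i$ acts as the scalar $1-i$ times the substitution $(X,Y)\mapsto(iX,Y)$. This substitution sends
\[
P\mapsto\tfrac i2(P-3QX),\qquad R\mapsto-\tfrac12(R-3QY),\qquad Q\mapsto Y^2-X^2.
\]
Collecting the constants, and putting $\chi(\nu)=(-1)^{(\nu+\varepsilon)/2}$, we get
\[
T_2F_\nu=3\chi(\nu)\,2^{5L-\varepsilon-1}\Av\bigl((Y^2-X^2)^\varepsilon(P-3QX)^r(R-3QY)^s\bigr).
\]
We need the average modulo $27$, so we expand to second order. For $(X,Y)=(\cos\phi,\sin\phi)$ we have $P=\cos3\phi$ and $R=-\sin3\phi$, and $\Av$ keeps the frequencies divisible by $3$. This gives the averages of $(Y^2-X^2)^\varepsilon$ times the monomials of degree at most two:
\[
\begin{array}{c|cccccc}
\varepsilon&1&X&Y&X^2&XY&Y^2\\\hline
0&1&0&0&Q/2&0&Q/2\\
1&0&-P/2&R/2&-Q^2/4&0&Q^2/4\\
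2&Q^2/2&QP/4&QR/4&(3P^2+R^2)/8&-PR/4&(P^2+3R^2)/8.
\end{array}
\]
Put $J=P^2/R^2$, so that $JF_\nu=F_{\nu+2}$. Using $Q^3=P^2+R^2$, we obtain
\begin{equation}\label{eq:3T2}
T_2F_\nu\equiv3\chi(\nu)\,2^{5L-\varepsilon-1}\,\Psi_\varepsilon F_\nu\pmod{81},
\end{equation}
where
\begin{align*}
\Psi_0&=1+\tfrac92\Bigl[\tbinom r2(1+J^{-1})+\tbinom s2(1+J)\Bigr],\\
\Psi_1&=3\nu+\tfrac94\Bigl[\tbinom s2(1+J)-\tbinom r2(1+J^{-1})\Bigr],\\
\Psi_2&=\tfrac12(1+3L)+\tfrac98\Bigl[\tbinom r2J^{-1}+\tbinom s2J-2rs\Bigr].
\end{align*}

\subsection{Congruences for $a_2$}

We keep the names given to the two cases in \cite{R26}.

\subsubsection{The nonzero branch: $\varepsilon=0,2$}

We have $\binom r2+\binom s2=\nu^2+L^2+L$ and $rs=L^2-\nu^2$. So, modulo $27$, the diagonal entries of $T_2/3$ are a fixed unit times $\chi(\nu)(1-9\nu^2)$. Their signs alternate. Lemma~\ref{lem:decouple} with $\varpi=9$ therefore makes $T_2$ diagonal modulo $81$. Lemma~\ref{lem:match}, with the unit read off at $\nu_E$, gives
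\[
a_2(f_\nu)\equiv(-1)^{(\nu_E-\nu)/2}(1+2^{k-1})\bigl(1+9(\nu_E^2-\nu^2)\bigr)\pmod{81}.
\]
These are the four values in Theorem~\ref{thm:3}. Any six consecutive indices give all four, so all occur in each weight of this branch with $162\le k\le214$.

\subsubsection{The zero branch: $\varepsilon=1$}

Now $\nu$ is odd and $\binom s2-\binom r2=\nu(2L+1)$. Put $c=2^{5L-2}(4+6L)$ and $Z=T_2/(9c)$. Then
\[
ZF_\nu\equiv\chi(\nu)\Bigl(\nu F_\nu+3\tbinom s2F_{\nu+2}-3\tbinom r2F_{\nu-2}\Bigr)\pmod9.
\]
Consecutive diagonal entries agree modulo $3$ only for the pairs $\nu=6t\pm1$. After Lemma~\ref{lem:decouple} with $\varpi=3$, the matrix of $Z$ modulo $9$ consists of the single entries $\chi(\nu)\nu$ for $3\mid\nu$ and the blocks
\[
(-1)^t\left(-1+3\begin{pmatrix}2t&g\\g&-2t\end{pmatrix}\right),\qquad g=\tbinom L2\bmod3 .
\]

If $L\not\equiv2\pmod3$, then $g=0$ and $Z$ is diagonal modulo $9$. Hence $a_2(f_\nu)\equiv9c\,\chi(\nu)\nu\pmod{81}$.

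If $L\equiv2\pmod3$, that is $k\equiv10\pmod{18}$, then $g=1$ and $c\equiv\pm1\pmod9$. Modulo $3$ the inner matrix has the distinct eigenvalues $\pm\sqrt{t^2+1}$, so it can be diagonalized over $W$. The first index is $3$ or $5$ modulo $6$, and $\nu_E=2L-1$ is divisible by $3$. Thus no block straddles an end of the cuspidal range, and Lemma~\ref{lem:match} applies. The single entries give $a_2\equiv0,\pm27$. A block gives $9c(-1)^{t+1}\pm27$ if $3\mid t$, and $9c(-1)^{t+1}\pm27\sqrt2$ otherwise.

The values $28\le L\le36$, or $166\le k\le214$, cover the nine classes of weights in this branch. The cuspidal range $L\le\nu<2L-1$ then contains $37,39,\dots,53$, where $\chi(\nu)\nu\equiv8,3,4,7,0,2,5,6,1\pmod9$. For $L=29,32,35$ it contains $35,\dots,55$, hence the indices $39,45,51$ and the blocks $t=6,7,8,9$. So every listed value occurs.

\subsection{The other Hecke operators}

\begin{lemma}\label{lem:3n}
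On $V_k^U$, modulo $81$, we have $T_n\equiv\sigma_{k-1}(n)$ if $n\equiv1\pmod3$, and $T_n\equiv B_nT_2$ if $n\equiv2\pmod3$. Here $B_n\in\Z_3$ is $\sigma_{k-1}(n)/\sigma_{k-1}(2)$ if $\varepsilon\ne1$, and $\sigma_3(n)/9$ if $\varepsilon=1$.
\end{lemma}

\begin{proof}
Put $\gamma_0=1$ in the first case and $\gamma_0=1+i$ in the second. Each coset of norm $n$ has a representative $\gamma\equiv\gamma_0\pmod j$, unique up to $C$. Use \eqref{eq:binomial} with $c=\gamma_0^3$. The substitutions $\gamma$ and $\gamma_0$ agree modulo $\pi$. By the shape of $P$ and $R$, it follows that modulo $3\pi$ the pair $(\delta P,\delta R)$ is the same as for $\gamma_0$, namely $(0,0)$ or $(6XY^2,6X^2Y)$.

The group $C$ permutes the cosets by right multiplication, without changing the averaged terms. An orbit has three elements unless $\gamma$ normalizes $C$. In that case $\gamma$ or $i\gamma$ commutes with $j$, and so lies in $\Z[(1+j)/2]$. Then $n\equiv1\pmod3$, and we may take $\gamma\equiv1\pmod3$, so that $\delta P\equiv\delta R\equiv0\pmod9$.

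\emph{Terms of order at most one.} By \eqref{eq:klein}, the averages of $(Q|\gamma)^\varepsilon$ times $1$, $\delta P$, $\delta R$ have the form
\[
c_0Q^\varepsilon,\qquad Q^\varepsilon(c_1P+c_1'R),\qquad Q^\varepsilon(c_2'P+c_2R).
\]
The primed coefficients shift $r$ by one and disappear on averaging over $\langle i\rangle$. Let $C_t(n)$ be the sum of $c_t$ over the cosets; it depends only on $n$ and $\varepsilon$. Apart from the factor $n^{k-1}c^r\bar c^{\,s}$, these terms contribute $D_nF_\nu$, where $D_n=C_0+C_1r+C_2s$. The reflected representative is $\gamma'$ in the first case and $i\gamma'$ in the second, and $Q|i=-Q$. Hence $C_1=C_2$, so that $D_n$ is independent of $\nu$, except when $n\equiv2$ and $\varepsilon=1$. In that case $C_0=0$ and $C_2=-C_1$, so that $D_n=2\nu C_1(n)$.

\emph{The case $n\equiv1$.} Terms of order at least two are divisible by $27$, and by $81$ for a coset fixed by $C$. Their sum vanishes modulo $81$. So $T_n$ is scalar modulo $81$, and $G_k$ identifies the scalar.

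\emph{The case $n\equiv2$.} There are $M$ orbits, say, all of size three, and for $n=2$ there is one. Compare each with the orbit of $\gamma_0$, using rationality. Modulo $81$, the terms of order at least two sum to $M$ times the corresponding sum for $n=2$, which is divisible by $27$. Likewise $C_1(n)\equiv0\pmod9$, and
\[
C_0(n)\equiv MC_0(2)\pmod9,\qquad C_1(n)\equiv MC_1(2)\pmod{27}.
\]
By \eqref{eq:3T2}, $C_0(2)$ has valuation $1$ if $\varepsilon\ne1$, and $C_1(2)$ has valuation $2$ if $\varepsilon=1$. Thus $D_n=\beta D_2$ with $\beta\equiv M\pmod3$, where $\beta$ is independent of $\nu$, and also of $k$ if $\varepsilon=1$. It follows that $T_n\equiv(n/2)^{k-1}\beta\,T_2\pmod{81}$.

If $\varepsilon\ne1$, the factor matters only modulo $27$, and $G_k$ determines it because $v_3(\sigma_{k-1}(2))=1$. If $\varepsilon=1$, it matters only modulo $9$. It is then the same for all $k\equiv4\pmod6$, and $G_4$ determines it.
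\end{proof}

\subsection{Final classification}

\begin{proof}[Proof of Theorem~\ref{thm:3}]
By Lemma~\ref{lem:3n}, $a_7\equiv1+7^{k-1}$, and $k\bmod54$ and $a_2$ determine the system. We have found and realized the values of $a_2$. Their number is $18\cdot4+6\cdot9+3\cdot11=159$.

Now work modulo $27$. In the nonzero branch $a_2\equiv\pm\sigma_{k-1}(2)$. By the lemma the system is $\sigma_{k-1}(n)$ or $n^9\sigma_{k-1}(n)$, according to the sign.

In the zero branch $a_2\equiv0,\pm9$. The lemma gives $a_\ell\equiv1+\ell^{k-1}$ for $\ell\equiv1\pmod3$, and $a_\ell\equiv(\ell+1)a_2/3$ for $\ell\equiv2\pmod3$. Take $A\in\{0,6,12\}$ and $B=k-1-A$, an odd multiple of $3$. For $\ell\equiv1$ we have $(\ell^A-1)(\ell^B-1)\equiv0$, so $\ell^A+\ell^B\equiv1+\ell^{k-1}$. For $\ell\equiv2$, expanding in powers of $\ell+1$ gives $\ell^A+\ell^B\equiv(B-A)(\ell+1)$. Since $3(B-A)$ runs through $0,\pm9$, the three values of $a_2$ correspond to the three stated types. The total is $6\cdot2+3\cdot3=21$.
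\end{proof}

\section{The prime $5$: classification modulo $125$}

\subsection{Congruences for $a_2$ and $a_{19}$}

If $\eta\equiv1\pmod5$, then $\eta+\eta^{-1}-2$ is divisible by $25$, and
\begin{equation}\label{eq:cheb}
\eta^\mu+\eta^{-\mu}\equiv2+\mu^2(\eta+\eta^{-1}-2)\pmod{125}.
\end{equation}
The elements of $\Lambda_n$ come from the solutions of $\Nm\alpha+5\Nm\beta=3n$, and have $a/\bar a=-\alpha/\bar\alpha$ and $y=5\Nm\beta/(3n)$.

For $n=2$ the cosets are given by $\beta=1$ and $\alpha=1,\omega,\omega^2$. They have $\eta=-1$ and $y=5/6$, so
\begin{equation}\label{eq:5T2}
\lambda_2\equiv3\cdot2^h(-1)^\mu\,(1+30w+100w^2+100\Omega)\pmod{125}.
\end{equation}
For $n=19$ the twenty cosets are as follows. We give $\alpha$ up to units and conjugation, and write $z$ for the trace of $a/\bar a$, so that $\eta+\eta^{-1}-2=(z-2)(z+1)^2$.
\[
\begin{array}{c|cccc}
\Nm\beta&0&1&4&9\\\hline
\alpha&-3+4\sqrt{-3}&2+4\sqrt{-3}&5+2\sqrt{-3}&2\sqrt{-3}\\
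\text{cosets}&2&6&6&6\\
z&26/19&22/13&-26/37&2\\
\eta+\eta^{-1}-2\bmod125&50&50&50&0
\end{array}
\]
The sums of $\Nm\beta$ and $(\Nm\beta)^2$ are $84$ and $588$. Hence $\sum y\equiv60$ and $\frac14\sum y^2\equiv75$ modulo $125$, and
\[
19^{-h}\lambda_{19}\equiv20+14\cdot25\mu^2+60w+75(w^2+2w+\nu^2)\pmod{125}.
\]
Using $9\mu^2=\nu^2=w+\Omega$, this becomes
\begin{equation}\label{eq:5T19}
\lambda_{19}\equiv19^hK\pmod{125},\qquad K=20+60w+75w^2+100\Omega.
\end{equation}

\subsection{Final classification}

\begin{proof}[Proof of Theorem~\ref{thm:5}]
By \eqref{eq:legendre}, $\eta_\gamma\equiv(\frac n5)\pmod5$. So \eqref{eq:cheb} shows that, modulo $125$, $\lambda_n(h,\mu)$ is $n^h(\frac n5)^\mu$ times a quantity depending only on $n$ and on $\Omega,\mu^2$ modulo $25$. Since $n^{50}\equiv(\frac n5)$, the system is unchanged by $(h,\mu)\mapsto(h+50,\mu+1)$. Within a class of weights modulo $100$ we may therefore fix $h$. The system then depends only on $(\mu\bmod2,\ \mu^2\bmod25)$, which takes $22$ values.

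By \eqref{eq:5T19}, $t=\lambda_{19}/5\bmod25$ is a polynomial in $\mu^2$ with constant term $v$, congruent to $v\pm2\mu^2$ modulo $5$. Such a polynomial permutes $\Z/25\Z$. The squares modulo $25$ are $0$ and the ten residues congruent to $\pm1$ modulo $5$, so they correspond bijectively to the eleven stated values of $t$. Modulo $125$,
\[
(1+30w+100w^2+100\Omega)^2\equiv1+60w+100w^2+75\Omega\equiv81-25\Omega+16K-K^2.
\]
Multiplying by $9\cdot4^h$ and substituting $K=5t/19^h$ gives \eqref{eq:conic}. The parity of $\mu$ selects one of its two roots. Thus the $22$ values correspond bijectively to the stated signatures, and the signature determines the system.

For $500\le k\le598$, the cuspidal range \eqref{eq:range} contains $\mu=100,\dots,124$. These give all $22$ values: up to sign they cover the residues modulo $50$ other than $25$, and $25$ gives the same value as $5$. So all $50\cdot22=1100$ signatures occur.

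Modulo $25$, $\lambda_n$ is $n^h(\frac n5)^\mu$ times a quantity depending only on $n$ and $w\bmod5$. Choose $e>0$ with $e\equiv2\mu\pmod4$ and $e\equiv w\pmod5$. The Eisenstein index in weight $2e$ has $\mu'=e/2$ and $w'=9e^2/4-e(e-1)\equiv e\pmod5$. Theorem~\ref{thm:formula} therefore gives $\lambda_n\equiv n^{h+1-e}\sigma_{2e-1}(n)\pmod{25}$. As $w+\Omega=\nu^2$ runs through the squares modulo $5$, we get the six stated types for each of the ten classes of weights modulo $20$. Their systems are distinct by the uniqueness of the type (Section~\ref{sec:correction}).
\end{proof}

\section{The prime $7$: classification modulo $49$}

\subsection{Congruences for $a_3$ and $a_{29}$}

Now $\Nm\alpha+7\Nm\beta=4n$, $\eta=(\alpha/\bar\alpha)^2$, $y=7\Nm\beta/(4n)$, and $\Phi(y)\equiv1+wy\pmod{49}$.

For $n=3$ the cosets are given by $\beta=1$ and $\alpha=\pm1\pm2i$. Modulo $49$ they have $y\equiv21$ and $\eta^{\pm1}=(-7-24i)/25\equiv i(1+14i)$. Hence
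\begin{equation}\label{eq:7T3}
\lambda_3\equiv\begin{cases}(-1)^{\mu/2}\,4\cdot3^h(1+21w),&\mu\text{ even},\\(-1)^{(\mu+1)/2}\,7\cdot3^h\mu,&\mu\text{ odd}\end{cases}\pmod{49}.
\end{equation}
For $n=29$ the thirty cosets are as follows, again with $\alpha$ up to units and conjugation.
\[
\begin{array}{c|ccc|cccc}
\Nm\beta&0&1&13&5&9&13&16\\\hline
\alpha&10+4i&3+10i&3+4i&9&7+2i&5&2\\
\text{cosets}&2&4&8&4&4&4&4\\
\eta\bmod7&-1&-1&-1&1&1&1&1
\end{array}
\]
If $\eta\equiv\pm1\pmod7$, then $\eta^\mu+\eta^{-\mu}\equiv2(\pm1)^\mu\pmod{49}$. Also $y\equiv14\Nm\beta$, and the sums of $\Nm\beta$ over the two parts of the table are $108$ and $172$. So
\[
\lambda_{29}\equiv29^h\bigl(16+14(-1)^\mu+14w(172+108(-1)^\mu)\bigr)\pmod{49}.
\]
Since $29^h\equiv1+28h$ and $w=4\mu^2-\Omega$, this says
\begin{equation}\label{eq:7T29}
\lambda_{29}\equiv\begin{cases}2+7(h+4),&\mu\text{ even},\\2+7(\mu^2-2h^2-h),&\mu\text{ odd}\end{cases}\pmod{49}.
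\end{equation}

\subsection{Final classification}

\begin{proof}[Proof of Theorem~\ref{thm:7}]
By \eqref{eq:legendre}, $\eta_\gamma^{14}\equiv(\frac n7)\equiv n^{21}\pmod{49}$. So the system $\lambda_n(h,\mu)$ is unchanged by $(h,\mu)\mapsto(h+21,\mu+14)$, and for fixed $h$ it depends only on $\pm\mu\bmod28$. Each class of weights modulo $42$ thus carries at most $15$ systems. By \eqref{eq:7T3} and \eqref{eq:7T29}, odd $\mu$ give the seven signatures of the first kind, with $x=(-1)^{(\mu+1)/2}\mu$. Even $\mu$ give the eight of the second kind, with $x=2\mu$. These $15$ signatures are distinct, so they determine the systems.

For $340\le k\le380$ we have $d\ge28$, so every residue $\mu\bmod28$ has a cuspidal representative. Hence all $21\cdot15=315$ signatures occur.

Modulo $7$, $n^{-h}\lambda_n$ depends only on $n$ and $\pm\mu\bmod4$. The Eisenstein indices in the weights $2e=4,6,12$ have $\mu=1,2,4$, which represent the three cases. So $\lambda_n\equiv n^{h+1-e}\sigma_{2e-1}(n)\pmod7$ with $e=2,3$ or $6$. These are the three types in each of the three classes of weights modulo $6$, and \eqref{eq:7T3} distinguishes them.
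\end{proof}

\part{Applications}

\section{The correction term}\label{sec:correction}

\begin{proof}[Proof of Theorem~\ref{thm:delta}]
Suppose that $\{A,B\}$ and $\{A',B'\}$ are types of $f$, with $A,A'$ even, and let $\ell$ be a prime which is a primitive root modulo $p^{m-1}$. The pairs $\ell^A,\ell^B$ and $\ell^{A'},\ell^{B'}$ have the same sum and product, so $(\ell^A-\ell^{A'})(\ell^A-\ell^{B'})\equiv0\pmod{p^{m-1}}$. The second factor is a unit, because $A-B'$ is odd. Hence the types coincide.

Choose $e\ge m$ representing $A$, and then an even $\kappa\ge4$ congruent to $k-2e$ modulo $\varphi(p^m)$. By the Hecke recursion, $\theta^{\varphi(p^m)}f\equiv\theta^eG_\kappa\pmod{p^{m-1}}$.

The operator $\theta$ takes $p$-adic modular forms of weight $k$ to $p$-adic modular forms of weight $k+2$ \cite[Th\'eor\`eme~5]{Serre73}. Apply this to $G_\kappa$ and to an integral basis of $S_k$. Both series are then congruent modulo $p^m$ to classical forms of weights congruent to $k$ modulo $\varphi(p^m)$. Multiplication by a power of $E_{\varphi(p^m)}\equiv1\pmod{p^m}$ makes the two weights equal. Their difference divided by $p^{m-1}$ is an integral modular form, and $\delta_f$ is its reduction.

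The coefficients of $\delta_f$ are determined by $e$, $\kappa$ and the system of $f$, hence by $e$, $\kappa$ and the signature. By Theorem~\ref{thm:formula} and Lemma~\ref{lem:3n}, the system takes values in $\Z/p^m\Z$ unless $a_2$ involves $\sqrt2$. In that case it takes values in $\Z_3[\sqrt2]/81$, and the coefficient of $q^2$ in $\delta_f$ lies outside $\F_3$.
\end{proof}

\section{Weight bounds and Serre's congruence}

The proofs show more than the existence of a representative of bounded weight. Every even weight $k$ in the range
\[
28\le k\le90,\qquad162\le k\le214,\qquad500\le k\le598,\qquad340\le k\le380,
\]
for $p=2,3,5,7$ respectively, carries by itself all the systems modulo $p^m$ of its class of weights.

Finally, the two exponents of a type have opposite parity. Theorem~\ref{thm:7} therefore gives $a_\ell(f)\equiv1+\ell\pmod7$ for all primes $\ell\equiv\pm1\pmod7$. This congruence was conjectured by Serre and first proved in \cite{R26}.

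\begin{thebibliography}{99}

\bibitem{CE} F. Calegari and M. Emerton, \emph{The Hecke algebra $T_k$ has large index}, Math. Res. Lett. \textbf{11} (2004), 125--137.

\bibitem{GK} E. Z. Goren and P. L Kassaei, \emph{$p$-adic dynamics of Hecke operators on modular curves}, arXiv:1711.00269.

\bibitem{GH} B. H. Gross and M. J. Hopkins, \emph{Equivariant vector bundles on the Lubin--Tate moduli space}, Contemp. Math. \textbf{158} (1994), 23--88.

\bibitem{Hatada} K. Hatada, \emph{Eigenvalues of Hecke operators on $\mathrm{SL}(2,\Z)$}, Math. Ann. \textbf{239} (1979), 75--96.

\bibitem{HMR} S. Herrero, R. Menares and J. Rivera-Letelier, \emph{$p$-adic distribution of CM points and Hecke orbits. II: Linnik equidistribution on the supersingular locus}, arXiv:2102.04865.

\bibitem{Howe} S. Howe, \emph{The spectral $p$-adic Jacquet--Langlands correspondence and a question of Serre}, arXiv:1806.06807.

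\bibitem{Katz} N. M. Katz, \emph{$p$-adic properties of modular schemes and modular forms}, Lecture Notes in Math. \textbf{350} (1973), 69--190.

\bibitem{KRW} I. Kiming, N. Rustom and G. Wiese, \emph{On certain finiteness questions in the arithmetic of modular forms}, J. London Math. Soc. \textbf{94} (2016), 479--502.

\bibitem{R19} N. Rustom, \emph{Congruences modulo prime powers of Hecke eigenvalues in level $1$}, Res. Number Theory \textbf{5} (2019); arXiv:1710.00928.

\bibitem{R26} N. Rustom, \emph{Prime-power congruences for level-one eigenforms}, arXiv preprint, September 2026.

\bibitem{Serre73} J.-P. Serre, \emph{Formes modulaires et fonctions z\^eta $p$-adiques}, Lecture Notes in Math. \textbf{350} (1973), 191--268.

\bibitem{Serre96} J.-P. Serre, \emph{Two letters on quaternions and modular forms (mod $p$)}, Israel J. Math. \textbf{95} (1996), 281--299.

\bibitem{Sheth} M. Sheth, \emph{Locally analytic representations in the \'etale coverings of the Lubin--Tate moduli space}, arXiv:1711.06858.

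\end{thebibliography}

\end{document}
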